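\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\g}{\mathfrak g}
\newcommand{\C}{\mathbb C}
\newcommand{\Zp}{\mathbb Z_{\ge0}}
\newcommand{\la}{\lambda}
\newcommand{\lb}{\bar\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\vp}{\varphi}
\newcommand{\tk}{\tilde\kappa}

\begin{document}

\title{Limit theorems for fusion products, Demazure modules\\ and Kostka polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The degree on a fusion product of $N$ Kirillov--Reshetikhin modules, taken from a fixed finite list, is shown to be asymptotically normal with variance of order $N^3$. This holds for every simple Lie algebra, on the whole module as well as on its weight spaces and multiplicity spaces in the bulk, and it holds in the form of a local limit theorem. A central limit theorem is also proven for the $\g$-stable affine Demazure modules of any fixed level. For these classes of modules this confirms the universal behaviour predicted by Kousidis and Schulte-Geers. Finally, all limit laws of the charge statistic are determined for tableaux whose shape has bounded height and whose content has bounded parts. The main tool is a factorization property which makes the $r$th cumulant of the degree a polynomial of degree at most $r+1$ in the numbers of factors.
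\end{abstract}

\section{Introduction}

Many polynomials in representation theory count the vectors of a large module according to a grading, and it is natural to ask how their coefficients are distributed. The oldest example is the $q$-binomial
\begin{equation}\label{qbin}
\qbin{m+p}{m}=\prod_{j=1}^m\frac{1-q^{p+j}}{1-q^j},
\end{equation}
which, up to a power of $q$, counts the $m$-subsets of $\{1,\dots,m+p\}$ by their sum. Mann and Whitney~\cite{MW} showed that its coefficients are asymptotically normal, and Tak\'acs~\cite{Ta} proved a local limit theorem.

The $q$-binomials are the graded weight multiplicities in a fusion product of two-dimensional $\mathfrak{sl}_2$-modules. Fusion products were introduced by Feigin and Loktev~\cite{FeL} as graded versions of tensor products for any simple Lie algebra $\g$. Those of Kirillov--Reshetikhin (KR) modules include the local Weyl modules and many affine Demazure modules. In type A their graded weight multiplicities and graded multiplicities are the supernomials and the generalized Kostka polynomials of ref.~\cite{SW}. Among the latter are the Kostka polynomials $K_{\la\mu}(q)$, which count tableaux by charge~\cite{LS}.

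Limit laws have been found where explicit product formulas are available. For powers of the vector representation of $\mathfrak{sl}_n$, the weight spaces were treated by Canfield, Janson and Zeilberger~\cite{CJZ}, and the whole module by Bliem and Kousidis~\cite{BK} and by Janson~\cite{J}. The multiplicity spaces, that is, the polynomials $K_{\la,(1^N)}(q)$, were treated for all $\la$ by Billey, Konvalinka and Swanson~\cite{BKS}. Kousidis and Schulte-Geers~\cite{KSG} used the A$_1$ supernomials to prove asymptotic normality for the whole module and the central weight space of any fusion power for $\mathfrak{sl}_2$. They put this forward as an instance of a universal behaviour of fusion products and, in particular, of Demazure modules.

Here we establish this behaviour, for every $\g$, for fusion products of KR modules and for $\g$-stable Demazure modules. We also obtain it for multiplicity spaces and, in the KR case, for individual coefficients. No product formula is needed. When the evaluation points of a fusion product are treated as variables, the module factorizes wherever these points are distinct, and this alone bounds the growth of all cumulants. Fusion products of irreducible modules which are not KR modules are not covered; see section~\ref{sec_dis}.

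The material is arranged as follows. Section~\ref{sec_rev} fixes notation and quotes two known results. Section~\ref{sec_cum} proves the factorization property (thm~\ref{thm_fac}) and the polynomiality of the cumulants (cor~\ref{cor_reg}). From this we derive a central limit theorem in section~\ref{sec_clt} (thm~\ref{thm_clt}). In section~\ref{sec_llt} the fermionic formula is used to show that the limiting variance is positive and to obtain a local limit theorem (thm~\ref{thm_llt}). Sections~\ref{sec_dem} and~\ref{sec_kos} deal with Demazure modules (thm~\ref{thm_dem}) and Kostka polynomials (thm~\ref{thm_kos}).

\section{Fusion products and fermionic formulas}\label{sec_rev}

Let $\g=\mathfrak n_-\oplus\mathfrak h\oplus\mathfrak n_+$ be a complex simple Lie algebra with simple roots $\alpha_a$, fundamental weights $\omega_a$, negative Chevalley generators $f_a$, root lattice $Q$ and Weyl group $W$. Let $E$ be the real span of the roots. Its inner product $(\cdot|\cdot)$ gives the long roots square length $2$, and $t_a=2/(\alpha_a|\alpha_a)$. The irreducible module of highest weight $\la$ is $V(\la)$. The character of a finite-dimensional graded $\g$-module $V$ is written as
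\[
Z_V(z,\ep)=\sum_{\mu,d}\dim V_{\mu,d}\;e^{(\mu|z)}q^d,\qquad q=e^{\ep},\quad z\in E\otimes\C .
\]
For a nonzero graded space $U$, the \emph{degree on $U$} is the random variable $D$ that equals $d$ with probability $\dim U_d/\dim U$. The letters $c$ and $C$ denote positive constants which may change from line to line.

The KR module $W^{(a)}_i$ $(i\ge1)$ of the current algebra $\g[t]$ is generated by a vector $v$ of degree zero, subject to
\begin{equation}\label{hw}
\mathfrak n_+[t]v=0,\qquad (h\otimes t^s)v=\delta_{s0}\Lambda(h)v\quad(h\in\mathfrak h)
\end{equation}
with $\Lambda=i\omega_a$, and to $f_a^{i+1}v=(f_a\otimes t)v=0$ and $f_bv=0$ for $b\neq a$. It is graded and finite-dimensional.

Take KR modules $W^{(a_k)}_{i_k}$, indexed by the elements $k$ of a finite set $S$, and distinct complex numbers $\zeta_k$. Let $x\otimes f(t)$ act on the $k$th module as $x\otimes f(t+\zeta_k)$. The tensor product is then generated by the product $v$ of the generators, and is filtered by the degree in $t$ of $U(\g[t])$. The associated graded module is the fusion product $V_S$~\cite{FeL}. Put $\Lambda=\sum_ki_k\omega_{a_k}$ and $F_a(u)=\sum_{s\ge0}(f_a\otimes t^s)u^{-s-1}$.

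\begin{theorem}[Naoi~\cite{N}]\label{thm_naoi}
The module $V_S$ is generated by $v$ with the defining relations \eqref{hw} and, for all $a$ and $r\ge1$,
\begin{equation}\label{rel}
[u^s]\,F_a(u)^rv=0\qquad\text{for } s<-\sum_{k:\,a_k=a}\min\{r,i_k\}.
\end{equation}
\end{theorem}

\begin{theorem}[Ardonne--Kedem~\cite{AK}, Di Francesco--Kedem~\cite{DK}]\label{thm_fer}
The graded multiplicity of $V(\la)$ in $V_S$ is
\begin{equation}\label{fer}
\sum_m q^{e(m)}\prod_{a,i}\qbin{m_i^{(a)}+p_i^{(a)}}{m_i^{(a)}},
\end{equation}
where $e(m)$ is an integer and
\[
p_i^{(a)}=\sum_{k:\,a_k=a}\min\{i,i_k\}-\sum_{b,j}(\alpha_a|\alpha_b)\min\{t_bi,t_aj\}\,m_j^{(b)} .
\]
The sum is over all $m_i^{(a)}\in\Zp$ such that $\sum_{a,i}i\,m_i^{(a)}\alpha_a=\Lambda-\la$ and all $p_i^{(a)}\ge0$.
\end{theorem}

The value of $e(m)$ will not be needed.

\section{Cumulants of fusion products}\label{sec_cum}

\subsection{Factorization and polynomiality}

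For $B\subset S$ write $Z_B$ for the character of $V_B$. Define
\begin{equation}\label{w}
w_S=\sum_\pi(-1)^{|\pi|-1}(|\pi|-1)!\prod_{B\in\pi}Z_B ,
\end{equation}
where $\pi$ runs over the set partitions of $S$. By M\"obius inversion $Z_S=\sum_\pi\prod_{B\in\pi}w_B$.

\begin{theorem}[Factorization]\label{thm_fac}
$w_S$ is divisible by $(1-q)^{|S|-1}$.
\end{theorem}

For symmetric powers in type A this is a specialization of the strong factorization property of Macdonald polynomials, proven by Do\l\k{e}ga~\cite{Do}. We need the theorem only through the following consequence.

\begin{definition}[Regular family]\label{def_reg}
A family $(V_L)_{L\in\Zp^s}$ of finite-dimensional graded $\g$-modules, with characters $Z_L$, is regular if the following two conditions hold.
\begin{enumerate}
\item[(i)] $Z_L(z,0)=\chi_0(z)\prod_{j=1}^s\chi_j(z)^{L_j}$. Each $\chi_j$ is the character of a nonzero module whose weights lie in one coset of $Q$, and $\chi_1,\dots,\chi_s$ are not constant.
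\item[(ii)] On the set $\Omega$ where no $\chi_j$ vanishes, write
\[
\log Z_L(z,\ep)=\sum_{r\ge0}\kappa_r(L;z)\,\ep^r/r! .
\]
Then each $\kappa_r$ with $r\ge1$ is a polynomial in $L$ of degree at most $r+1$.
\end{enumerate}
\end{definition}

The coefficients of these polynomials are finite differences of $\kappa_r$ in $L$. Hence they are holomorphic and $W$-invariant on $\Omega$, which contains $E$. We write $\vp_r(L;z)$ for the homogeneous part of $\kappa_r$ of degree $r+1$, and set $\vp_0(L;z)=\sum_{j\ge1}L_j\log\chi_j(z)$.

\begin{corollary}\label{cor_reg}
Fix KR modules $W_1,\dots,W_s$, and let $V_L$ be the fusion product containing $L_j$ copies of $W_j$. Then $(V_L)$ is regular, with $\chi_0=1$.
\end{corollary}

\begin{proof}
Only (ii) needs proof. Put $u_B=w_B/\prod_{k\in B}Z_{\{k\}}$ for $|B|\ge2$. Then
\[
\Xi_S:=Z_S\Big/\prod_{k\in S}Z_{\{k\}}=\sum u_{B_1}\cdots u_{B_j},
\]
summed over all sets of pairwise disjoint subsets of $S$ of size at least two. Regard the $u_B$ as indeterminates. Consider a monomial $u_{B_1}\cdots u_{B_j}$, with arbitrary $B_i$, and let $T=\bigcup B_i$. It has the same coefficient in $\log\Xi_S$ as in $\log\Xi_T$.

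Suppose that $T$ is a disjoint union of nonempty sets $T'$ and $T''$, with each $B_i$ inside one of them. Setting $u_B=0$ whenever $B$ meets both turns $\Xi_T$ into $\Xi_{T'}\Xi_{T''}$, so the coefficient is zero. For all other monomials $\sum_i(|B_i|-1)\ge|T|-1$, and by theorem~\ref{thm_fac} they are $O(\ep^{|T|-1})$.

Thus $\kappa_r$ is a sum over the subsets $T\subset S$ with $|T|\le r+1$ of terms which depend only on the modules indexed by $T$. Such a sum is a linear combination of the products $\prod_j\binom{L_j}{K_j}$ with $\sum_jK_j\le r+1$.
\end{proof}

\subsection{Proof of theorem~\ref{thm_fac}}

We use global versions of the fusion products, as was done for Demazure modules in ref.~\cite{DFF}. Let the $\zeta_k$ be variables of degree one and put $R=\C[\zeta_k:k\in S]$. The formula of section~\ref{sec_rev} makes $R\otimes\bigotimes_kW^{(a_k)}_{i_k}$ a graded $\g[t]$-module. Let $M_S=R\cdot U(\g[t])v$.

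\begin{lemma}\label{lem_free}
$M_S$ is a graded free $R$-module with character $Z_S/(1-q)^{|S|}$.
\end{lemma}

\begin{proof}
Let $\overline M=M_S/(\zeta)M_S$. The image of $v$ generates $\overline M$ and satisfies \eqref{hw}.

The elements $f_a\otimes t^s$ commute, and for $s\ge1$ they kill the generator of every KR module. Hence
\[
F_a(u)^rv=\Bigl(\sum_{k:\,a_k=a}\frac{f_a^{(k)}}{u-\zeta_k}\Bigr)^rv,
\]
where $f_a^{(k)}$ acts on the $k$th factor. Since $(f_a^{(k)})^{i_k+1}v=0$, this series becomes a polynomial in $u$ when multiplied by $\prod_{k:\,a_k=a}(u-\zeta_k)^{\min\{r,i_k\}}$. Reducing this statement modulo $(\zeta)M_S$ gives \eqref{rel}. By theorem~\ref{thm_naoi}, $\overline M$ is a graded quotient of $V_S$.

On the other hand $M_S$ has rank $\dim V_S$, because $v$ generates the tensor product when the $\zeta_k$ are given distinct values. By the graded Nakayama lemma, $M_S$ is generated by $\dim\overline M\le\dim V_S$ homogeneous elements. These must form a basis, and $\overline M=V_S$.
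\end{proof}

For a set partition $\pi$ of $S$ let $M_\pi=\bigotimes_{B\in\pi}M_B$. This is the $R$-submodule generated from $v$ by one copy of $\g[t]$ for each block. If $\pi'$ refines $\pi$, then $M_\pi\subset M_{\pi'}$. Call a partition into two blocks a \emph{cut}, and write $\pi\wedge\pi'$ for the common refinement.

\begin{lemma}\label{lem_loc}
Let $\gamma=\{A,A'\}$ be a cut, and let $p\in\C^S$ satisfy $p_k\ne p_l$ for all $k\in A$ and $l\in A'$. Then $M_\pi$ and $M_{\pi\wedge\gamma}$ have the same localization at $p$.
\end{lemma}

\begin{proof}
Choose $e$ such that $\g\otimes t^e\C[t]$ kills all the KR modules involved. The resultant of $P_A=\prod_{k\in A}(t-\zeta_k)^e$ and $P_{A'}$ is a unit of the local ring $R_p$. Hence some $I(t)\in R_p[t]$ is congruent to $1$ modulo $P_A$ and to $0$ modulo $P_{A'}$. On the factors of a block $B$, the elements $x\otimes t^sI(t)$ and $x\otimes t^s(1-I(t))$ act as $x\otimes t^s$ acts on the factors of $B\cap A$ and of $B\cap A'$, respectively.
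\end{proof}

\begin{proof}[Proof of theorem~\ref{thm_fac}]
For a set $T$ of cuts let $\pi_T$ be their common refinement, with $\pi_\emptyset=\{S\}$. With the usual signs, the inclusions make
\[
K^j=\bigoplus_{|T|=j}M_{\pi_T}
\]
a complex of graded $R$-modules.

If the coordinates of $p\in\C^S$ are not all equal, some cut $\gamma$ satisfies the hypothesis of lemma~\ref{lem_loc}. The localization of $K$ at $p$ is then the cone of an isomorphism, from the terms with $\gamma\notin T$ to those with $\gamma\in T$, and so is acyclic. The cohomology of $K$ is therefore supported on a line, and its character has at most a simple pole at $q=1$.

Now $\nu(\pi)=\sum_{T:\,\pi_T=\pi}(-1)^{|T|}$ has sum zero over all coarsenings of any $\pi\neq\{S\}$, and $\nu(\{S\})=1$. So $\nu(\pi)$ is the M\"obius function $(-1)^{|\pi|-1}(|\pi|-1)!$. By lemma~\ref{lem_free} the Euler characteristic of $K$ is $w_S/(1-q)^{|S|}$.
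\end{proof}

\section{The central limit theorem}\label{sec_clt}

\subsection{Statement}

Let $(V_L)$ be a regular family, and let $x\in\mathbb R_{\ge0}^s$ with $\sum_jx_j=1$. Put $\Pi(x)=\sum_jx_j\Pi_j$, where $\Pi_j$ is the convex hull of the weights of $\chi_j$.

For $j\ge1$ the differences of the weights of $\chi_j$ generate $Q$. So $\vp_0(x;\cdot)$ has positive definite Hessian on $E$. As for any exponential family, its gradient is a diffeomorphism from $E$ onto the interior of $\Pi(x)$. Denote the inverse by $\xi\mapsto z(x,\xi)$. With all functions evaluated at $z=z(x,\xi)$, put $H=\nabla^2\vp_0$, $g=\nabla\vp_1$ and
\begin{equation}\label{ms}
m(x,\xi)=\vp_1,\qquad \sigma^2(x,\xi)=\vp_2-(g|H^{-1}g),\qquad h(x,\xi)=\vp_0-(\xi|z).
\end{equation}
Note that $h>0$. Indeed, $h$ is the average, with weights $x_j$, of the entropies of the distributions $e^{(\mu|z)}/\chi_j(z)$ on weight bases of the factors.

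We consider sequences $(L,\la)$ such that
\begin{equation}\label{seq}
N=\sum_jL_j\to\infty,\qquad L/N\to x,\qquad \la/N\to\xi\in\operatorname{int}\Pi(x),
\end{equation}
and graded spaces $U$ of one of three kinds:
\begin{enumerate}
\item[(a)] $U=V_L$, in which case we set $\la=0$;
\item[(b)] $U$ is the weight space of $V_L$ of weight $\la$;
\item[(c)] $U=\operatorname{Hom}_\g(V(\la),V_L)$, with $\la$ dominant.
\end{enumerate}
In (b) and (c), $\la$ is assumed to lie in the same coset of $Q$ as the weights of $V_L$. In (c), $\la$ may lie on or near the walls of the Weyl chamber.

\begin{theorem}[Central limit theorem]\label{thm_clt}
In each of the three cases $N^{-1}\log\dim U\to h(x,\xi)$. If $D$ is the degree on $U$, then all moments of
\[
Y=\frac{D-N^2m(L/N,\la/N)}{N^{3/2}}
\]
converge to those of the centred normal distribution of variance $\sigma^2(x,\xi)$.
\end{theorem}

For fusion products of KR modules we will see in section~\ref{sec_llt} that $\sigma^2>0$. The constants $m$ and $\sigma^2$ can be computed from fusion products with at most three factors.

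\begin{example}
Let $\g=\mathfrak{sl}_2$ and $W_1=\C^2$. Let $p$ and $1-p$ be the probabilities of the two weights, and put $u=p(1-p)$. For $L=1,2,3$ the values of $(\kappa_1,\kappa_2)$ are $(0,0)$, $(u,u-u^2)$ and $(3u,5u-9u^2)$. Hence $\vp_1=u/2$ and $\vp_2=u/3-u^2$ at $x=1$. Since $(g|H^{-1}g)=u(1-4u)/4$, we get $\sigma^2=u/12$. This agrees with the variance $mp(m+p+1)/12$ of \eqref{qbin}.
\end{example}

\subsection{Proof of theorem~\ref{thm_clt}}\label{sec_proof}

In case (a) we have $z=0$, and $g=0$ by $W$-invariance. The $r$th cumulant of $D$ is $\kappa_r(L;0)=N^{r+1}\vp_r(L/N;0)+O(N^r)$, and the assertion follows.

We treat case (c) by the saddle point method, which was applied to ungraded multiplicities in refs.~\cite{TZ,PR}. Case (b) is obtained by taking $J=\emptyset$ below and omitting all products over roots. It suffices to argue along subsequences.

\emph{The contour.} We may assume that $(\la|\alpha_a)/\sqrt N$ converges for $a$ in some set $J$, and tends to infinity for all other $a$. Let $E_J$ be the span of the $\alpha_a$ with $a\in J$. Let $\Phi_J$ be the set of positive roots in $E_J$, and $W_J$ the group generated by their reflections. Write $\la=\la'+\la''$ with $\la'\in E_J$ and $\la''\perp E_J$. Then $\la'/\sqrt N$ has a limit $\eta$. The point $z_N=z(L/N,\la''/N)$ is fixed by $W_J$ and tends to $z=z(x,\xi)$.

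The map $\nabla\vp_0$ commutes with the reflections. Comparing its values at $z_N$ and $s_\alpha z_N$, and using the two-sided bounds on the Hessian, gives $(z_N|\alpha)\ge c\,(\la''|\alpha)/N$ whenever the right-hand side is positive. Hence
\begin{equation}\label{far}
\sqrt N\,(z_N|\alpha)\to\infty\qquad\text{for all positive roots }\alpha\notin\Phi_J .
\end{equation}

The function $m(L/N,\cdot)$ is $W$-invariant, so its gradient at $\la''/N$ is orthogonal to $\la'$. Consequently $N^2m(L/N,\la/N)=\kappa_1(L;z_N)+O(N)$. We may therefore centre $Y$ at $\kappa_1(L;z_N)$ instead.

\emph{The integral.} For a $W$-invariant exponential polynomial $F$, let $[F]$ be the coefficient of $e^{(\la|y)}$ in $F(y)\prod_{\alpha>0}(1-e^{-(\alpha|y)})$. By Weyl's character formula $[F_0]=\dim U$, and the $k$th moment of $Y$ is $[F_k]/[F_0]$, where
\[
F_k(y)=\partial_\ep^k\Big|_{\ep=0}e^{-\ep\kappa_1(L;z_N)/N^{3/2}}Z_L(y,\ep/N^{3/2}).
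\]
For $y\in\Omega$ this reads
\begin{equation}\label{Fk}
F_k(y)=Z_L(y,0)\;\partial_\ep^k\Big|_{\ep=0}\exp\sum_{r\ge1}\tk_r(y)\frac{\ep^r}{r!},
\end{equation}
with $\tk_1(y)=N^{-3/2}(\kappa_1(L;y)-\kappa_1(L;z_N))$ and $\tk_r(y)=N^{-3r/2}\kappa_r(L;y)$ for $r\ge2$.

We extract the coefficient by integrating over $y=z_N+\ii\theta$, with $\theta$ in the torus $T=E/2\pi Q^*$, where $Q^*$ is the lattice dual to $Q$. Averaging the integrand over $W_J$ gives
\begin{equation}\label{int}
[F_k]=A_N\int_TK_N(\theta)\,e^{-\ii(\la''|\theta)}\,\frac{F_k(z_N+\ii\theta)}{Z_L(z_N,0)}\,d\theta,
\end{equation}
\[
K_N(\theta)=\frac{\overline{\psi(\theta)}}{\psi(0)}\prod_{\alpha\in\Phi_J}4N\sin^2\frac{(\alpha|\theta)}2
\prod_{\substack{\alpha>0\\ \alpha\notin\Phi_J}}\frac{1-e^{-(\alpha|z_N+\ii\theta)}}{1-e^{-(\alpha|z_N)}} .
\]
Here $\psi$ is the character of highest weight $\la'$ of the simply connected compact group $G_J$ with positive roots $\Phi_J$. The constant $A_N$ is positive, does not depend on $k$, and equals $Z_L(z_N,0)e^{-(\la|z_N)}N^{O(1)}$.

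\emph{Away from $\theta=0$.} Let $\theta_*\neq0$ in $T$ and put $y_*=z+\ii\theta_*$. Then $|\chi_j(y_*)|<\chi_j(z)$ for all $j\ge1$. The point $y_*$ need not lie in $\Omega$. But it is the centre of a small circle, in a complex line, which lies in $\Omega$ and on which $|\chi_j|<(1-c)\chi_j(z)$ for all $j\ge1$. The same is true for the translates of this circle to all nearby centres.

On these circles \eqref{Fk} gives $|F_k|\le N^C(1-c)^N\prod_j\chi_j(z)^{L_j}$. Since $F_k$ is entire, the bound also holds at the centres. By compactness, and because $|K_N|\le N^C$, the region $|\theta|\ge\delta$ contributes $O(e^{-cN})$ to the integral in \eqref{int}, for any fixed $\delta>0$.

\emph{Near $\theta=0$.} Take $\delta$ small and put $\theta=u/\sqrt N$. Write $u=u'+u''$ with $u'\in E_J$ and $u''\perp E_J$. By the choice of $z_N$,
\[
e^{-\ii(\la''|\theta)}\,Z_L(z_N+\ii\theta,0)/Z_L(z_N,0)\to e^{-(u|Hu)/2},
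\]
and for $|\theta|\le\delta$ the left-hand side is bounded by $Ce^{-c|u|^2}$. By regularity
\[
\tk_1\to\ii(g|u),\qquad \tk_2\to\vp_2,\qquad \tk_r\to0\quad(r\ge3),
\]
and each of these is $O(1+|u|)$.

Each factor in the last product of $K_N$ is $1+O(|\theta|/(\alpha|z_N))$, and so tends to $1$ by \eqref{far}. Moreover $|\psi(\theta)|\le\psi(0)$. Thus $K_N$ is bounded by a fixed polynomial in $|u|$. By Kirillov's character formula it tends to
\[
K(u')=\prod_{\alpha\in\Phi_J}(\alpha|u')^2\int_{G_J}e^{-\ii(\operatorname{Ad}_b\eta|u')}\,db .
\]

The form $H$ and the vector $g$ are $W_J$-invariant. Hence $g\perp E_J$, the form $H$ preserves $E_J$, and $H$ is a scalar on each irreducible component of $E_J$. By dominated convergence, the rescaled integral in \eqref{int} tends to
\[
\int K(u')e^{-(u'|Hu')/2}du'\;\cdot\;\partial_\ep^k\Big|_{\ep=0}\int e^{-(u''|Hu'')/2+\ii\ep(g|u'')+\ep^2\vp_2/2}du''.
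\]
By Weyl's integration formula, the first factor is a positive multiple of the Fourier transform at $\eta$ of a Gaussian on the Lie algebra of $G_J$. It is therefore positive. The case $k=0$ now gives the growth rate of $\dim U$. Dividing by this case shows that $[F_k]/[F_0]$ tends to the $k$th derivative of $e^{\sigma^2\ep^2/2}$ at $\ep=0$. \qed

\section{The local limit theorem}\label{sec_llt}

In this section $V_L$ is a fusion product of KR modules, as in corollary~\ref{cor_reg}. Let $b_d=\dim U_d$, and let $\Delta$ be the forward difference in $d$.

\begin{theorem}[Local limit theorem]\label{thm_llt}
We have $\sigma^2(x,\xi)>0$ for all $x$ and all $\xi\in\operatorname{int}\Pi(x)$. Let $\gamma$ be the centred normal density of this variance. Under \eqref{seq}, in each of the cases (a)--(c) and for every $k\ge0$,
\[
\sup_d\,\Bigl|\,N^{3(k+1)/2}\frac{\Delta^kb_d}{\dim U}-\gamma^{(k)}\Bigl(\frac{d-N^2m(L/N,\la/N)}{N^{3/2}}\Bigr)\Bigr|\to0 .
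\]
\end{theorem}

The proof rests on the fact that almost every term of \eqref{fer} contains a large $q$-binomial. By theorem~\ref{thm_fer}, $\sum_db_dq^d$ is a sum of terms of the form appearing in \eqref{fer}. Each configuration $m$ has a nonnegative coefficient which is at most $N^C$. Every configuration that occurs satisfies
\begin{equation}\label{size}
\sum_{a,i}i\,m_i^{(a)}\le CN,\qquad 0\le p_i^{(a)}\le CN .
\end{equation}
Call $m$ \emph{$\beta$-thin} if $\min\{m_i^{(a)},p_i^{(a)}\}<\beta N$ for all $a$ and $i$.

\begin{lemma}\label{lem_thin}
For small enough $\beta>0$, the $\beta$-thin configurations account for a fraction $O(e^{-cN})$ of $\dim U$.
\end{lemma}

\begin{proof}
By \eqref{size} there are $e^{O(\sqrt N)}$ configurations. Fix $I\ge3$. We use the inequality $\binom{m+p}my^m(1-y)^p\le1$ with $y=i^{-2}$. It shows that, at $q=1$, the logarithm of the product of all factors with $i>I$ is at most
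\[
\sum_a\sum_{i>I}\bigl(2m_i^{(a)}\log i+2p_i^{(a)}i^{-2}\bigr)\le CN\,\frac{\log I}I .
\]
For a $\beta$-thin configuration, each of the $O(I)$ other factors is at most $(C/\beta)^{\beta N}$. Choose first $I$ large and then $\beta$ small. The total contribution of the $\beta$-thin configurations is then at most $e^{hN/2}$ for large $N$, where $h=h(x,\xi)>0$. But $\dim U=e^{hN+o(N)}$ by theorem~\ref{thm_clt}.
\end{proof}

\begin{lemma}\label{lem_bin}
Let $\beta N\le m,p\le CN$ and $q=e^{\ii\theta}$ with $|\theta|\le\pi$. Then
\[
\Bigl|\qbin{m+p}m\Bigr|\Big/\binom{m+p}m\le e^{-cN^3\theta^2}+Ce^{-cN}.
\]
\end{lemma}

\begin{proof}
Put $M=m+p$, and let $A$ be a uniform $m$-subset of $\{1,\dots,M\}$. The left-hand side is the modulus of the characteristic function of the sum of the elements of $A$. Let
\[
l=\max\bigl\{1,\lfloor\min\{M/4,1/|\theta|\}\rfloor\bigr\},
\]
so that $c\min\{N|\theta|,1\}\le l|\theta|\le\pi$. There are at least $M/4$ disjoint pairs $\{j,j+l\}$ in $\{1,\dots,M\}$. Fix such a collection, and let $\rho$ be the number of its pairs which meet $A$ in exactly one point.

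Condition on these $\rho$ pairs and on the part of $A$ outside them. The sum of $A$ is then a constant plus $l$ times a binomial variable with parameters $(\rho,1/2)$. So the quantity to be estimated is at most the expectation of $|\cos(l\theta/2)|^\rho$.

Finally, $\rho<cN$ has probability $O(e^{-cN})$. For a set with independent elements of density $m/M$ this is the Chernoff bound. Conditioning such a set to have size $m$ costs at most a factor $M+1$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm_llt}]
Let $\phi$ be the characteristic function of $D$. The two lemmas give
\begin{equation}\label{cf}
|\phi(\theta)|\le e^{-cN^3\theta^2}+Ce^{-cN}\qquad(|\theta|\le\pi).
\end{equation}
Put $\theta=u/N^{3/2}$ and let $N\to\infty$. Theorem~\ref{thm_clt} gives $e^{-\sigma^2u^2/2}\le e^{-cu^2}$, so $\sigma^2>0$. This applies to every $(x,\xi)$, since each is the limit of a sequence of type (b). Next,
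\[
\frac{\Delta^kb_d}{\dim U}=\frac1{2\pi}\int_{-\pi}^\pi(e^{-\ii\theta}-1)^ke^{-\ii d\theta}\phi(\theta)\,d\theta .
\]
Make the same substitution. By theorem~\ref{thm_clt} and \eqref{cf}, the integrand, multiplied by $N^{3k/2}$ and stripped of its oscillating factor, converges in $L^1$ to $(-\ii u)^ke^{-\sigma^2u^2/2}$. This gives convergence uniformly in $d$.
\end{proof}

\begin{corollary}
Fix $A>0$. For large $N$ we have $b_d^2>b_{d-1}b_{d+1}$ whenever $|d-N^2m(L/N,\la/N)|\le AN^{3/2}$.
\end{corollary}

\begin{proof}
Use $b_d^2-b_{d-1}b_{d+1}=\Delta b_{d-1}\Delta b_d-b_d\Delta^2b_{d-1}$ and $(\gamma')^2>\gamma\gamma''$.
\end{proof}

In type A, the sum \eqref{fer} is the generalized Kostka polynomial of a sequence of rectangles, up to normalization and $q\to1/q$~\cite{KSS}. Cases (b) and (c) therefore describe the coefficients of the A$_{n-1}$ supernomials and of the generalized Kostka polynomials.

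\section{Demazure modules}\label{sec_dem}

Fix a level $\ell\ge1$, and let $w_0$ be the longest element of $W$. For dominant $\mu$, let $D(\ell,\mu)$ be the Demazure module of the untwisted affine algebra of $\g$ whose extremal weight is $w_0\mu+\ell\Lambda_0$ modulo $\delta$. These are the $\g$-stable Demazure modules of level $\ell$. They are graded by the coefficient of $\delta$, with lowest degree zero.

\begin{theorem}[Demazure modules]\label{thm_dem}
Fix $\ell\ge1$ and $0<\tau<1$, and let $|\mu|\to\infty$. Let $U$ be $D(\ell,\mu)$, its weight space of weight $\la$, or $\operatorname{Hom}_\g(V(\la),D(\ell,\mu))$. Here $\la\in\mu+Q$ lies in the convex hull of $\tau W\mu$, and is dominant in the last case. Then the degree on $U$ has variance of exact order $|\mu|^3$ and is asymptotically normal.
\end{theorem}

Write $\mu=\nu+\ell\sum_aL_at_a\omega_a$, where the $a$th coordinate of $\nu$ lies in $[0,\ell t_a)$. There are finitely many possible $\nu$. For $\nu=0$, Fourier and Littelmann~\cite{FL} showed that $D(\ell,\mu)$ is the fusion product containing $L_a$ copies of $W^{(a)}_{\ell t_a}$. By compactness, theorem~\ref{thm_dem} therefore follows from theorems~\ref{thm_clt} and~\ref{thm_llt} and the next lemma.

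\begin{lemma}
For fixed $\nu$ the family $V_L=D(\ell,\mu)$ is regular. Its functions $\vp_r$ do not depend on $\nu$.
\end{lemma}

\begin{proof}
Normalize the extremal weight $\Xi$ to have square length zero. This replaces $Z_L$ by $\hat Z_L=q^{-|\mu|^2/2\ell}Z_L$. It changes $\kappa_1$ by a quadratic polynomial in $L$ whose leading part is independent of $\nu$. So we may work with $\hat Z_L$.

Let $\beta=w_0t_a\omega_a$, and consider the translation $t_\beta$ in the extended affine Weyl group. It maps $\Xi$ to the extremal weight belonging to $L+e_a$. The positive roots which it makes negative have the form $\alpha+k\delta$ with $\alpha<0$ and $k\ge1$, and these pair positively with $\Xi$. By the Demazure character formula~\cite{Ku}, the Demazure operator of $t_\beta$ therefore takes $e^{\ell\Lambda_0}\hat Z_L$ to $e^{\ell\Lambda_0}\hat Z_{L+e_a}$.

This operator is a finite combination of elements of the extended affine Weyl group. Its coefficients are rational functions whose denominators are products of factors $1-q^ke^{\alpha}$, with $\alpha$ a root of $\g$. Since $\hat Z_L$ is $W$-invariant, only the translation parts act, and
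\[
\hat Z_{L+e_a}(z,\ep)=\sum_\gamma A_{a,\gamma}(z,\ep)\,\hat Z_L(z-\ep\gamma,\ep).
\]
The sum is finite. The $A_{a,\gamma}$ are independent of $L$ and $\nu$, and are holomorphic at $\ep=0$ for generic $z$. Setting $\ep=0$ gives (i) of definition~\ref{def_reg}, with $\chi_a=\sum_\gamma A_{a,\gamma}(\cdot,0)$ equal to the character of $D(\ell,\ell t_a\omega_a)$.

For generic $z$ the series $S_L=\log\hat Z_L$ satisfies
\begin{equation}\label{rec}
S_{L+e_a}-S_L=\log\sum_\gamma A_{a,\gamma}(z,\ep)\exp\bigl(S_L(z-\ep\gamma,\ep)-S_L(z,\ep)\bigr).
\end{equation}
Suppose that $\kappa_j$ is a polynomial in $L$ of degree at most $j+1$ for all $j<r$. For $j\le r$, the coefficient of $\ep^j$ in the exponent of \eqref{rec} is then a polynomial of degree at most $j$. Hence the same holds for the whole right-hand side. Thus all first differences of $\kappa_r$ have degree at most $r$, and $\kappa_r$ has degree at most $r+1$.

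The degree $r$ parts of these differences involve only $A_{a,\gamma}(z,0)$ and $\vp_0,\dots,\vp_{r-1}$. So $\vp_r$ is independent of $\nu$, by induction. Both conclusions extend to all $z\in\Omega$ by continuity.
\end{proof}

\section{Kostka polynomials}\label{sec_kos}

For $\g=\mathfrak{sl}_n$, the graded multiplicities of the fusion product of the modules $W^{(1)}_{\mu_j}$ are the cocharge Kostka polynomials $\tilde K_{\la\mu}(q)$~\cite{KR,AK}. Theorem~\ref{thm_llt} applies to them when $\la_n\ge c|\la|$. In this section we allow $\la$ to approach the boundary of $\Pi(x)$ in an arbitrary way. For $\mu=(1^N)$ the result is contained in ref.~\cite{BKS}.

\begin{theorem}[Limit laws for charge]\label{thm_kos}
Fix $n$ and $k$. Let $(\la,\mu)$ run through a sequence of pairs of partitions of equal size. Suppose that $\la$ has at most $n$ parts, and that $\mu$ has $N\to\infty$ parts, each at most $k$. Put $R=|\la|-\la_1$. Let $D$ be the cocharge of a uniformly random tableau of shape $\la$ and content $\mu$.
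\begin{enumerate}
\item[(i)] If $R$ is constant, then $D/N$ converges to a sum of $R$ independent uniform variables on $[0,1]$.
\item[(ii)] If $R\to\infty$, then $D$ has variance of exact order $RN^2$ and is asymptotically normal.
\end{enumerate}
In both cases all moments converge. In particular, charge is asymptotically normal if and only if $R\to\infty$.
\end{theorem}

\begin{proof}
Use multiplicative variables $y=(y_1,\dots,y_n)$, so that
\[
Z(y,\ep)=\sum_\la\tilde K_{\la\mu}(q)s_\la(y),\qquad Z(y,0)=\prod_jh_{\mu_j}(y).
\]
Then $\tilde K_{\la\mu}$ is the coefficient of $y^\la$ in $Z\prod_{a<b}(1-y_b/y_a)$. The polynomiality of corollary~\ref{cor_reg} holds wherever $h_1\cdots h_k\ne0$, also when some of the $y_a$ vanish.

The coefficients of $y_1^{|\mu|}$ and $y_1^{|\mu|-1}y_a$ in $Z$ are $1$ and $1+q+\dots+q^{N-1}$. Hence, for $y_1=1$ and small $y'=(y_2,\dots,y_n)$,
\begin{equation}\label{lin}
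\kappa_r(y)=\Bigl(\sum_{d=0}^{N-1}d^r\Bigr)(y_2+\dots+y_n)+N^{r+1}O(\|y'\|^2)\qquad(r\ge0),
\end{equation}
with a holomorphic error term. We again argue along subsequences.

(i) We may assume that $\nu=(\la_2,\dots,\la_n)$ is constant. By \eqref{lin},
\[
Z\bigl((1,y'/N),\ep/N\bigr)\to\exp\Bigl(\frac{e^\ep-1}\ep\,(y_2+\dots+y_n)\Bigr)
\]
coefficientwise. Therefore $N^{-R}\tilde K_{\la\mu}(e^{\ep/N})\to\frac{f^\nu}{R!}\bigl(\frac{e^\ep-1}{\ep}\bigr)^R$, where $f^\nu$ is the number of standard tableaux of shape $\nu$.

(ii) We follow section~\ref{sec_proof}, giving each variable its own scale. We may assume that every index $a$ is \emph{large} ($\la_a/N$ has a positive limit), \emph{medium} ($\la_a\to\infty$ and $\la_a=o(N)$) or \emph{small} ($\la_a$ is constant). We may also assume that $L/N$, $\la_a/R$ for $a\ge2$, and $(\la_a-\la_{a+1})/\sqrt{\la_a}$ for $a$ not small, all have limits in $[0,\infty]$.

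Divide the indices into blocks. The small indices form one block. Two other consecutive indices belong to the same block when the last of the above limits is finite. Let $\lb_a=1$ for small $a$. Otherwise let $\lb_a$ be the mean of $\la$ over the block of $a$, corrected by $O(1)$ on the first block so that $\sum_a\lb_a=|\mu|$.

Choose $\rho=(1,\rho_2,\dots,\rho_n)$ with positive entries such that $\rho_a\partial_a\log Z(\rho,0)=\lb_a$ for all $a$. The identities
\[
y_a\partial_ah_j=y_ah_{j-1}(y,y_a),\qquad (y_a\partial_a-y_b\partial_b)h_j=(y_a-y_b)h_{j-1}(y,y_a,y_b)
\]
show that $\rho$ is weakly decreasing and constant on blocks, and that
\begin{equation}\label{scale}
\lb_a\asymp N\rho_a,\qquad \lb_a-\lb_b\asymp N(\rho_a-\rho_b).
\end{equation}
We integrate over $y_a=\rho_ae^{\ii\theta_a}$, modulo a common phase, and average over permutations inside the blocks. Comparing the terms $y_1^j$ and $y_1^{j-1}y_a$ of $h_j$ gives
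\begin{equation}\label{dom}
|Z(y,0)|\le Z(\rho,0)\exp\Bigl(-c\sum_a\lb_a\bigl(1-\cos(\theta_a-\theta_1)\bigr)\Bigr).
\end{equation}
The maximum principle, applied as before in the variables $y$, removes the region in which $|\theta_a-\theta_1|\ge\delta$ for some large $a$. Outside this region the $h_j$ are bounded away from zero. There we normalize the $\theta_a$ of the first block to have sum zero, and put $\theta_a=u_a/\sqrt{\lb_a}$. The bound \eqref{dom} then provides a majorant $e^{-c|u|^2}$.

For $a<b$ in different blocks, \eqref{scale} gives
\[
\frac{1-y_b/y_a}{1-\rho_b/\rho_a}=1+O\Bigl(\frac{|u|\sqrt{\lb_b}}{\lb_a-\lb_b}\Bigr)\to1 .
\]
The kernel attached to each large or medium block converges as in section~\ref{sec_proof}. The kernel of the small block does not depend on $N$.

Let $a$ and $b$ be distinct indices which are not large. Any $\theta$-derivative of $\log Z(y,0)$ which involves $\theta_a$ is $O(N\rho_a)$. If it also involves $\theta_b$, it is $O(N\rho_a\rho_b)$. For bounded $u$, the pure $j$th derivative in $\theta_a$ is $\ii^j\lb_ae^{\ii\theta_a}(1+o(1))$. Consequently
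\[
\log\frac{Z(y,0)}{Z(\rho,0)}-\ii\sum_a\lb_a\theta_a\to-\frac12\mathcal H-\sum_{a\text{ medium}}\frac{u_a^2}2+\sum_{a\text{ small}}(e^{\ii u_a}-1-\ii u_a).
\]
Here $\mathcal H$ is the Hessian form of section~\ref{sec_proof} for $\mathfrak{sl}_{n'}$, in the $n'$ large variables; it is zero if $n'=1$.

The limiting integral for the zeroth moment thus factorizes, and each factor is positive:
\begin{itemize}
\item the large indices give the integral of section~\ref{sec_proof};
\item a medium block gives the Fourier transform of a Gaussian on a unitary Lie algebra;
\item the small block gives a positive multiple of $f^\nu$, where $\nu$ consists of the small parts of $\la$.
\end{itemize}

It remains to insert the cumulants, centred at $\kappa_1(\rho)$ and now scaled by $N\sqrt R$. By \eqref{lin} and \eqref{scale} we have $\kappa_r=O(N^rR)$. So the scaled cumulants $\tk_r$ are bounded for $r\ge2$, and tend to zero for $r\ge3$. Also $\partial\kappa_1/\partial\theta_a=O(N\min\{\lb_a,R\})$, so that $\tk_1=O(|u|)$.

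If $n'\ge2$, then $R\asymp N$, and only the large variables survive in the limits of $\tk_1$ and $\tk_2$. The limit law is normal with variance $\sigma^2\lim(N/R)$, where $\sigma^2$ is given by \eqref{ms} for $\mathfrak{sl}_{n'}$. This variance is positive by theorem~\ref{thm_llt}.

If $n'=1$, then $\rho_a\sim\lb_a/N$ for $a\ge2$, and \eqref{lin} gives
\[
\tk_1\to\frac\ii2\sum_{a\text{ medium}}\sqrt{\lim(\la_a/R)}\;u_a,\qquad \tk_2\to\frac13 .
\]
This linear form depends only on the sums of $u$ over the blocks, and the block kernels do not depend on these sums. The limit law is normal with variance $\frac13-\frac14=\frac1{12}$.
\end{proof}

\section{Discussion}\label{sec_dis}

The assumption that the factors are KR modules was used in two places. It gave the freeness in lemma~\ref{lem_free}, and it gave the fermionic formula of section~\ref{sec_llt}. For any finite list of nontrivial irreducible evaluation modules whose global modules $M_S$ are free, the arguments of sections~\ref{sec_cum} and~\ref{sec_clt} apply unchanged, although they do not show that $\sigma^2>0$. Without freeness the Euler characteristic in the proof of theorem~\ref{thm_fac} no longer computes the characters of fusion products. We have no result in that case, and the prediction of ref.~\cite{KSG} for arbitrary irreducible factors remains open.

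In theorem~\ref{thm_kos} both the height of $\la$ and the parts of $\mu$ are bounded. Theorem~\ref{thm_fac} needs neither restriction. To remove them one would need a replacement for the saddle point analysis which is uniform in the rank, or estimates for $w_S$ which are uniform in the highest weights.

\end{document}
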